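# A short proof of Klüners' bound for the number of $S_4$-quartic fields of given discriminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klüners proved that there are $O_\varepsilon(|d|^{1/2+\varepsilon})$ quartic $S_4$-fields of discriminant $d$. His proof rests on Gerth's theorem comparing the 3-class groups of a cubic field and its quadratic resolvent. We give a short, complete proof in which Gerth's theorem and the class group of the quadratic field do not occur. One application of Hilbert's Theorem 90 replaces them. The same argument shows that the factor $|d|^{\varepsilon}$ can be replaced by $(\log|d|)^2(\log\log|d|)^3$.

## 1. Introduction

Let $n(d)$ be the number of isomorphism classes of quartic fields of discriminant $d$ whose Galois closure has group $S_4$. Discriminants carry their sign, and $\omega(m)$ is the number of primes dividing $m$. Implied constants are absolute unless indicated.

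**Theorem 1.** *Let $d$ be the discriminant of an $S_4$-quartic field. Write $|d|=2^{e_2}3^{e_3}d_1d_2^2d_3^3$ with $6d_1d_2d_3$ squarefree, and put $\Delta=d_1d_2^2d_3$. Then*
$$n(d)\ll 6^{\omega(d_2)}\,3^{\omega(d_3)}\,\Delta^{1/2}\log^2(2\Delta).$$
*In particular, $n(d)\ll_\varepsilon |d|^{1/2+\varepsilon}$ for every $\varepsilon>0$.*

This is the main theorem of Klüners [Kl, Theorem 2], who has 18 and 8 in place of 6 and 3. His result improved the exponent $4/5$ of Michel and Venkatesh [MV].

### Previous proofs

An $S_4$-quartic field has a cubic resolvent $M$ and a quadratic resolvent $k$. Klüners estimates ray class groups to bound the number of possible $M$ in terms of $\mathrm{Cl}_k[3]$. He bounds the number of quartic fields for each $M$ in terms of $\mathrm{Cl}_M[2]$. Multiplying the separate bounds for these two groups in [EV, CK] and [BSTTTZ] gives only an exponent of about $0.6$.

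Klüners' idea is to charge both factors to the single class number of $M$. For this he quotes Gerth's comparison of $\mathrm{Cl}_k[3]$ with $\mathrm{Cl}_M[3]$ [Ge, Theorems 3.4 and 3.5], which extends work of Callahan [Ca]. That comparison is the difficult step. It has been revisited several times.

- Bölling [Bö] uses Galois cohomology.
- Lemmermeyer [Le] gives a less technical proof when the Galois closure of $M$ is unramified over $k$. It uses the principal genus theorem, Hasse's norm theorem, the ambiguous class number formula and the capitulation kernel.
- Tsimerman [Ts, §6] proves the comparison in general, up to an $\varepsilon$-th power of the discriminant. He uses Tate–Nakayama duality and a Brauer–Siegel theorem for tori.

I know of no earlier proof of Klüners' bound that avoids this comparison.

### What is new

We keep Klüners' idea of using one class number twice. Lemma 1 below replaces both Gerth's theorem and the ray class group computation over $k$. It bounds the number of cubic fields of a given discriminant directly in terms of the class number of one of them.

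The proof allows arbitrary ramification and uses none of the tools listed above. From global class field theory it needs only Artin reciprocity for unramified extensions. The use of Hilbert 90 with invariant ideals comes from classical genus theory, and related identities in the group ring of $S_3$ appear in [Le].

Theorem 1 is proved in Sections 2 and 3. Section 4 is not needed for it. That section recovers Klüners' application to octahedral forms and proves the following sharpening, which I have not found in the literature.

**Theorem 2.** *For $|d|\ge 3$ we have $n(d)\ll |d|^{1/2}(\log|d|)^2(\log\log|d|)^3$.*

## 2. Standard facts

For a number field $E$, let $D_E$ be its discriminant, $G_E$ its absolute Galois group, and $h(E)=|\mathrm{Cl}_E|$ its class number. Let $h_\ell(E)$ be the largest power of $\ell$ dividing $h(E)$. We use the following textbook facts (see [Ne]).

**(A)** If $F/E$ is a finite abelian extension unramified at all places, the Artin map is a surjection $\mathrm{Cl}_E\to\mathrm{Gal}(F/E)$.

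**(B)** Tame inertia groups are cyclic. The field $\mathbb Q_p$ has finitely many extensions of each degree. Only finitely many number fields have a given discriminant.

**(C)** A cubic field $M$ has $h(M)\ll |D_M|^{1/2}\log^2|D_M|$. Indeed, by Minkowski's bound every class contains an integral ideal of norm at most $x=|D_M|^{1/2}$. The number of such ideals is at most $\#\{(a,b,c)\in\mathbb N^3: abc\le x\}\le x(1+\log x)^2$.

**(D)** If $\psi$ is a finite-order character of $G_E$ with conductor $\mathfrak f(\psi)$, the representation of $G_{\mathbb Q}$ induced from $\psi$ has conductor $|D_E|\,\mathrm N\mathfrak f(\psi)$. In particular, the permutation representation attached to $E$ has conductor $|D_E|$.

### Resolvents

We recall two classical discriminant relations [Ha, He].

Let $M$ be a non-cyclic cubic field with Galois closure $L$, and put $k=\mathbb Q(\sqrt{D_M})$. The two-dimensional irreducible representation of $\mathrm{Gal}(L/\mathbb Q)=S_3$ is induced from a cubic character $\chi$ of $\mathrm{Gal}(L/k)$. Since $D_M/D_k$ is a rational square, (D) gives
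$$D_M=D_kf^2,\qquad f^2=\mathrm N\mathfrak f(\chi),\qquad f\in\mathbb N. \tag{1}$$
The set of primes of $k$ ramified in $L$ is stable under conjugation, so it consists exactly of the primes dividing $f$.

Let $K$ be an $S_4$-quartic field. The standard three-dimensional representation $\rho$ of $S_4$ is the direct sum of the lines spanned by
$$(1,1,-1,-1),\qquad(1,-1,1,-1),\qquad(1,-1,-1,1).$$
The group $S_4$ permutes these lines through its quotient $S_3$. The stabiliser of a line in $G_{\mathbb Q}$ is $G_M$ for a cubic field $M$, the *cubic resolvent* of $K$. It acts on that line by a quadratic character $\psi$, so $\rho$ is induced from $\psi$. The map $S_4\to S_3$ preserves signs, so $D_K/D_M$ is a rational square. By (D),
$$D_K=D_Mc^2,\qquad c^2=\mathrm N\mathfrak f(\psi),\qquad c\in\mathbb N. \tag{2}$$
The pair $(M,\psi)$ determines $\rho$. It therefore determines the Galois closure of $K$, and hence $K$ up to isomorphism.

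## 3. Proof of Theorem 1

**Lemma 1.** *Let $\mathcal M$ be a set of pairwise non-isomorphic non-cyclic cubic fields, all with the same discriminant $D_kf^2$ and with isomorphic algebras $M\otimes\mathbb Q_3$. Then for every $M\in\mathcal M$,*
$$|\mathcal M|\le 3^{\omega(f)+1}\,h_3(M).$$

*Proof.* Let $L$ be the Galois closure of $M$, and let $F$ be the compositum of the Galois closures of all members of $\mathcal M$. Each of these closures is an $S_3$-extension of $\mathbb Q$ containing $k$. Hence $A=\mathrm{Gal}(F/k)$ is an elementary abelian 3-group, and conjugation by any element of $\mathrm{Gal}(F/\mathbb Q)$ outside $A$ inverts $A$.

Put $B=\mathrm{Gal}(F/L)$. Distinct members of $\mathcal M$ give distinct subgroups of index 3 in $A$, so
$$|\mathcal M|\le |A|=3|B|. \tag{3}$$

*Step 1: $F/L$ is unramified.* Suppose a prime $\mathfrak p\nmid 3$ of $k$ ramifies in $F$. Then it ramifies in one of the closures, so it divides $f$, so it ramifies in $L$. Its inertia group in $A$ is therefore not contained in $B$. Being cyclic, that group has order 3, so it meets $B$ trivially.

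In an algebraic closure of $\mathbb Q_3$, all the closures generate the same field over $\mathbb Q_3$. So the primes of $L$ above 3 split completely in $F$. Infinite places are unramified because $|B|$ is odd.

By (A), the Artin map $\alpha:\mathrm{Cl}_L\to B$ is surjective. Conjugating a prime conjugates its Frobenius element, so
$$\alpha(g\mathfrak b)=\alpha(\mathfrak b)^{\operatorname{sgn} g}\qquad\text{for } g\in\mathrm{Gal}(L/\mathbb Q). \tag{4}$$
Let $\sigma$ generate $\mathrm{Gal}(L/k)$ and let $\tau$ generate $\mathrm{Gal}(L/M)$. Then $\sigma\tau\sigma=\tau$.

*Step 2: invariant ideals.* Let $R\subseteq B$ be generated by the elements $\alpha(\mathfrak P)$, where $\mathfrak P$ runs over the primes of $L$ dividing $f$. By (4), one prime above each $p\mid f$ suffices, so $|R|\le 3^{\omega(f)}$.

The group of $\sigma$-invariant fractional ideals of $L$ is generated by these $\mathfrak P$ and the ideals $\mathfrak p\mathcal O_L$, where $\mathfrak p\nmid f$ is a prime of $k$. Whether $\mathfrak p$ splits or is inert in $L$, we have $\alpha(\mathfrak p\mathcal O_L)=\mathrm{Frob}_{\mathfrak p}^{\,3}=1$ in $A$. So $\alpha$ maps every $\sigma$-invariant ideal into $R$.

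*Step 3: Hilbert 90.* Define a homomorphism
$$\theta:\mathrm{Cl}_L\to\mathrm{Cl}_M,\qquad \theta(\mathfrak b)=N_{L/M}(\mathfrak b/\sigma\mathfrak b).$$
We claim that $\alpha(\ker\theta)\subseteq R$.

Suppose $N_{L/M}(\mathfrak b/\sigma\mathfrak b)=\beta\mathcal O_M$. This ideal has absolute norm 1. Replacing $\beta$ by $-\beta$ if necessary, we get $N_{L/k}\beta=N_{M/\mathbb Q}\beta=1$. By Hilbert's Theorem 90, $\beta=\gamma/\sigma\gamma$ for some $\gamma\in L^\times$. Put $\mathfrak e=\mathfrak b/(\gamma\cdot\tau\sigma\mathfrak b)$. Since $\sigma\tau\sigma=\tau$,
$$\frac{\mathfrak e}{\sigma\mathfrak e}=\frac1\beta\cdot\frac{\mathfrak b\cdot\tau\mathfrak b}{\sigma\mathfrak b\cdot\tau\sigma\mathfrak b}=\mathcal O_L .$$
So $\alpha(\mathfrak e)\in R$ by Step 2. By (4), $\alpha(\mathfrak e)=\alpha(\mathfrak b)^2=\alpha(\mathfrak b)^{-1}$. This proves the claim.

It follows that $B/R$ is a quotient of the subgroup $\operatorname{im}\theta$ of $\mathrm{Cl}_M$. Hence $|B|\le |R|\,h_3(M)$, and (3) finishes the proof. $\square$

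The second lemma is a standard count of quadratic characters.

**Lemma 2.** *The number of $S_4$-quartic fields with cubic resolvent $M$ and discriminant $D_Mc^2$ is $O(3^{\omega(c)}h_2(M))$.*

*Proof.* By (2), it suffices to count the quadratic characters of $G_M$ whose conductor has norm $c^2$. Sort them by their restrictions to the inertia groups at all places. Two characters with the same restrictions differ by an everywhere unramified character of order at most 2. By (A), there are at most $h_2(M)$ of those.

It remains to count the possible restrictions. Above 2 and $\infty$ there are $O(1)$, by (B). At an odd prime $\mathfrak q$ of $M$ there is only one nontrivial restriction, and it contributes exactly $\mathfrak q$ to the conductor. So above an odd prime $p$ we must choose a set of primes of $M$ whose product has norm $p^{v_p(c^2)}$. There is one choice if $p\nmid c$. There are at most three if $p\mid c$, since $M$ has at most three primes above $p$. $\square$

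*Proof of Theorem 1.* Put $k=\mathbb Q(\sqrt d)$ and write $d=D_kq^2$ with $q\in\mathbb N$. By (1) and (2), each field counted by $n(d)$ determines a factorisation $q=fc$. Fix one.

By (B), the cubic fields of discriminant $D=D_kf^2$ fall into $O(1)$ sets $\mathcal M$ as in Lemma 1. In each set, choose $M$ with $h_2(M)$ largest. By Lemmas 2 and 1, the number of our quartic fields with resolvent in $\mathcal M$ is
$$\ll|\mathcal M|\cdot 3^{\omega(c)}h_2(M)\ \ll\ 3^{\omega(f)+\omega(c)}\,h_3(M)\,h_2(M).$$
Now $h_3(M)h_2(M)\le h(M)$. By (C), the factorisation $q=fc$ therefore contributes
$$\ll 3^{\omega(f)+\omega(c)}\,|D|^{1/2}\log^2|D|. \tag{5}$$
Since $|D|\le|d|$, summing over $f\mid q$ and using the divisor bound gives $n(d)\ll_\varepsilon|d|^{1/2+\varepsilon}$.

For the precise form, note that $e_2$ and $e_3$ are bounded, by (B). The prime-to-6 parts of $|D_k|$ and $q$ are $d_1d_3$ and $d_2d_3$. A prime $p\ge5$ is at most tamely ramified in a cubic field, so $p^3\nmid D$. Hence $f$ is prime to $d_3$. This leaves $O(2^{\omega(d_2)})$ choices of $f$. For each of them, $|D|\ll\Delta$ and $\omega(f)+\omega(c)\le\omega(d_2)+\omega(d_3)+4$. Summing (5) proves the theorem. $\square$

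## 4. Two complements

### Octahedral forms

**Corollary** (Klüners). *For a prime $p$, there are $O(p^{1/2}\log^2p)$ quartic $S_4$-fields unramified at all primes other than $p$. The same bound holds for the number of octahedral newforms of weight one, level $p$ or $p^2$, and given nebentypus.*

*Proof.* We may assume $p\ge5$. The quadratic field $k$ is ramified somewhere, so $|D_k|=p$. Hence $|d|\in\{p,p^3\}$ and $\Delta=p$, and Theorem 1 applies.

By Deligne and Serre [DS], such a newform is determined by a representation $G_{\mathbb Q}\to\mathrm{GL}_2(\mathbb C)$ that is unramified outside $p$ and whose determinant is the nebentypus. The associated $S_4$-field determines the projective representation up to conjugacy. Two lifts with the same determinant differ by a character of order at most 2 unramified outside $p$. There are only two such characters. $\square$

### Proof of Theorem 2

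We remove the factor $3^{\omega(f)}$ from Lemma 1 using the classical genus characters of $M$ (see [Is]). Keep the notation of that proof. Let $U$ be the set of primes $p\ne3$ that divide $f$ and split in $k$.

If $\mathfrak P\mid3$, then $\alpha(\mathfrak P)=1$ by Step 1. If $p\mid f$ does not split in $k$, the unique prime $\mathfrak P$ of $L$ above $p$ is fixed by $\tau$, so $\alpha(\mathfrak P)=1$ by (4). Hence $|R|$ divides $3^{|U|}$.

For $p\in U$, the completion of $L$ at a prime above $p$ is a totally and tamely ramified cyclic cubic extension of $\mathbb Q_p$. So $p\equiv1\pmod 3$, and $p$ is totally ramified in $M$. Consequently the norm of any element of $M$ prime to $p$ is a cube modulo $p$. Taking absolute norms of ideals prime to $f$ thus defines a homomorphism
$$\nu:\mathrm{Cl}_M\to\prod_{p\in U}\mathbb F_p^\times/(\mathbb F_p^{\times})^3\cong(\mathbb Z/3\mathbb Z)^{U}.$$

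This map is surjective. Indeed, a prime $\ell\nmid D_M$ that is inert in $k$ has a transposition as its Frobenius in $S_3$, so it is the norm of a prime of $M$. By Dirichlet's theorem, such $\ell$ occur in every invertible class modulo $\prod_{p\in U}p$, because this modulus is prime to $D_k$.

Also $\nu\circ\theta$ is trivial: we may represent a class by an ideal $\mathfrak b$ prime to $f$, and $N_{L/M}(\mathfrak b/\sigma\mathfrak b)$ has norm 1. Therefore $3^{|U|}\,|\operatorname{im}\theta|$ divides $h(M)$. So $|B|=|R|\,|B/R|$ divides $h(M)$, and (3) gives
$$|\mathcal M|\le 3\,h_3(M).$$

Thus (5) holds without the factor $3^{\omega(f)}$. Since $|D|^{1/2}=|d|^{1/2}/c$, we obtain
$$n(d)\ll|d|^{1/2}\log^2|d|\sum_{c\mid q}\frac{3^{\omega(c)}}{c}.$$
The sum is at most $\prod_{p\mid q}\bigl(1+\frac3{p-1}\bigr)\le(q/\varphi(q))^3\ll(\log\log|d|)^3$, where $\varphi$ is Euler's function. $\square$

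**Remark.** The groups bounded in Lemmas 1 and 2 are elementary abelian, so $|\mathrm{Cl}_M[6]|$ may replace $h(M)$ in Section 3. Any power saving for 6-torsion in cubic class groups therefore lowers the exponent $1/2$, as it would in Klüners' argument. The recent preprint [FSW] derives torsion bounds from the quasi-Riemann hypothesis. No such input is used here.
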